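\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Selmer groups of elliptic curves, modular symbols,\\ and Cramer's rule}
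\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Kurihara attached to an elliptic curve over $\Q$ certain sums $\tilde\delta_m$ of modular symbols. When one of them is a $p$-adic unit, he embedded the Selmer group in a sum of groups of local points, and described it by a relation matrix made from Kolyvagin systems of Gauss sum type. We give a short proof of this theorem, and of his conjecture on $\delta$-minimal integers, which is a theorem of Sakamoto and of Kim (see Theorems \ref{Main1} and \ref{Main2}). We show that the relations in the tame Galois groups at the primes dividing $m$ give all the relations of a Selmer module over an Iwasawa algebra. The $\tilde\delta_d$ with $d\mid m$, and the Kolyvagin classes, are then given by minors of one matrix.

\section{Introduction}

\subsection{Kurihara's theorem on Selmer groups}

Let $E/\Q$ be an elliptic curve with newform $f_E=\sum a_ne^{2\pi inz}$ and Tate module $T=T_p(E)$. We write $F_\infty$ for the cyclotomic $\Z_p$-extension of a number field $F$. For an algebraic extension $F/\Q$ and $1\le j\le\infty$, put
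$$\Sel(O_F[1/m],E[p^j])=\Ker\Big(H^1(F,E[p^j])\longrightarrow\prod_{w\nmid m}H^1(F_w,E)\Big).$$
For $m=1$ this is the usual Selmer group $\Sel(E/F,E[p^j])$. We keep the hypotheses of \cite{Ku} throughout:\\
(i) $p$ is odd and $E$ has good ordinary reduction at $p$,\\
(ii) $G_\Q\longrightarrow{\rm Aut}(T)$ is onto,\\
(iii) $\Sel(E/\Q_\infty,E[p^\infty])$ is cofinitely generated over $\Z_p$,\\
(iv) $\#E(\F_p)$ and the Tamagawa numbers of $E$ are prime to $p$.

Fix $N\ge1$. Let ${\cal K}_{(p)}$ be the set of finite abelian $p$-extensions of $\Q$ unramified at the bad primes of $E$. For $K\in{\cal K}_{(p)}$ put $R_K=\Z_p[\Gal(K/\Q)]$. Let ${\cal N}_1^{(N)}(K)$ be the set of squarefree products of good primes $\ell$ which split completely in $K$ and satisfy
$$\ell\equiv1\pmod{p^N},\qquad E(\F_\ell)[p^N]\simeq\Z/p^N.$$
The number of prime factors of $m$ is $\epsilon(m)$. The modular symbols $[y]^+={\rm Re}(2\pi i\int_\infty^yf_E\,dz)/\Omega_E^+$ used below are $p$-integral by (i) and (ii) (see \cite{St}). For $m\in{\cal N}_1^{(N)}(\Q)$, Kurihara's number is
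$$\tilde\delta_m=\sum_{a\in(\Z/m)^\times}[a/m]^+\prod_{\ell\mid m}\log_{\F_\ell}(a)\ \in\Z/p^N,$$
where $\log_{\F_\ell}$ is the logarithm with respect to a primitive root. For general $K$ there is an element $\delta_m\in R_K/p^N$, which for $K=\Q$ is a unit multiple of $\tilde\delta_m$ (see \S\ref{s21}). When $K=\Q$ and $N=1$, one calls $m$ {\it $\delta$-minimal} if $\tilde\delta_m\ne0$ and $\tilde\delta_d=0$ for every proper divisor $d$ of $m$.

The main theorem of \cite{Ku} describes $\Sel(E/K,E[p^N])$ when $\delta_m$ is a unit. It is Theorem 1.2.3 there for $K=\Q$, and Corollary 4.1.3 and Theorem 4.2.1 in general. Its proof rests on a Chebotarev lemma and on four relations among classes $\kappa_{d,\ell}$, the Kolyvagin system of Gauss sum type, all taken from the theory developed in \cite{Ku2}. With a second, modified system and the parity theorem, Kurihara also determined $\Sel(E/\Q,E[p])$ for certain $\delta$-minimal $m$ with $\epsilon(m)\le3$ (\cite{Ku} Theorem 1.2.5). He conjectured the same answer for all $\delta$-minimal $m$ (\cite{Ku} Conjecture 1.2.4).

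This conjecture was proved by Sakamoto \cite{Sa}, using Kolyvagin systems of rank $0$, and for $p\ge5$ by Kim \cite{Kim}, using Kato's Kolyvagin system and the dual exponential map. Earlier, Kim, Kim and Sun \cite{KKS} had deduced the main conjecture from the existence of a unit $\tilde\delta_m$. The most recent treatment is that of Kurihara and Sakamoto \cite{KS}; see also Castella and Sano \cite{CS} for the existence of suitable $m$. These papers need fewer hypotheses on $p$ than we do, and in particular do not assume (iii). They depend on the structure theory of Kolyvagin systems (\cite{MR}, \cite{Sa0}), which requires additional arguments for $p=3$.

\subsection{Main Results}

We write $(\ )^\vee$ for the Pontrjagin dual with the contragredient Galois action.

\begin{Theorem}\label{Main1}
Let $K\in{\cal K}_{(p)}$ and $m\in{\cal N}_1^{(N)}(K)$, and suppose that $\delta_m$ is a unit. Let $\kappa_{d,\ell}$, for $d\ell\mid m$ with $\ell$ prime, be the classes given by the formula {\rm(\ref{kappa})}.\\
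{\rm(1)} The localization map
$$s_m:\Sel(E/K,E[p^N])\longrightarrow\bigoplus_{w\mid m}E(K_w)\otimes\Z/p^N$$
is injective.\\
{\rm(2)} $\Sel(O_K[1/m],E[p^N])$ is free of rank $\epsilon(m)$ over $R_K/p^N$, with basis $\{\kappa_{m/\ell,\ell}\}_{\ell\mid m}$.\\
{\rm(3)} $\Sel(E/K,E[p^N])^\vee$ is the cokernel of the matrix $\cA$, indexed by the primes dividing $m$, with entries
$$\cA_{\ell\ell}=\delta_{m/\ell},\qquad \cA_{v\ell}=\phi_v(\kappa_{m/v\ell,\ell})\quad(v\ne\ell).$$
Here $\phi_v$ is the finite-singular map {\rm(\S\ref{s31})}.\\
{\rm(4)} Whenever Kurihara's class $\kappa_{d,\ell}$ is defined, it is equal to ours, whatever auxiliary choices are made in its construction.
\end{Theorem}

This contains Theorem 1.2.3, Corollary 4.1.3 and Theorem 4.2.1 of \cite{Ku}. For (2) and (3) it is assumed there that $m$ is admissible and that its prime factors split in a high layer of $K_\infty/K$. We use neither condition. The next theorem contains Theorem 1.2.5 and Conjecture 1.2.4 of \cite{Ku}.

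\begin{Theorem}\label{Main2}
Take $K=\Q$ and $N=1$, and let $m\in{\cal N}_1^{(1)}(\Q)$ satisfy $\tilde\delta_m\neq0$.\\
{\rm(1)} The main conjecture holds: the $p$-adic $L$-function generates the characteristic ideal of $\Sel(E/\Q_\infty,E[p^\infty])^\vee$.\\
{\rm(2)} If $m$ is $\delta$-minimal, then $s_m$ is bijective.\\
{\rm(3)} If $m$ is a $\delta$-minimal prime, then $\Sel(E/\Q,E[p^\infty])\simeq\Q_p/\Z_p$, and $\Sel(E/\Q_\infty,E[p^\infty])^\vee$ is cyclic over the Iwasawa algebra.
\end{Theorem}

The idea is as follows. Let $X$ be the dual of the Selmer group, relaxed at $m$, over the maximal $p$-extension of $K_\infty$ in $K_\infty(\mu_m)$. Evaluating cocycles on inertia and on Frobenius at $\ell\mid m$ gives two elements $\partial_\ell,\phi_\ell\in X/p^N$. The relation $\Fr\tau\Fr^{-1}=\tau^\ell$ becomes
$$P_\ell\,\partial_\ell=x_\ell\,\phi_\ell,$$
where $x_\ell=\tau^{-1}-1$ and $P_\ell$ is essentially the Euler factor. If $\delta_m$ is a unit, these $\epsilon(m)$ relations present $X/p^N$, and their determinant is the $p$-adic $L$-function, up to a unit and modulo the $x_\ell^2$ (Theorem \ref{Pres}). Expanding the determinant gives the $\delta_d$, and Cramer's rule gives the $\kappa_{d,\ell}$.

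The one deep input is Kato's divisibility for the twists of $E$. It is also an input of \cite{Ku}, and we need it only up to powers of $p$. Otherwise we use the formal properties of modular symbols, standard local computations, and duality. We use no theorem on Kolyvagin or Stark systems and no Chebotarev argument, and $p=3$ is not a special case.

Several of the ideas are borrowed. Proposition \ref{Square} is a form of a theorem of Greenberg \cite{Gr2}. Proposition \ref{Div} is a lighter version of \cite{Ku} Theorem 2.2.2, and passes from characters to the group ring as in \cite{Ku1} \S4. We prove both. The count of $\lambda$-invariants in \S\ref{s51} follows Greenberg and Vatsal \cite{GV}. Formula (\ref{kappa}) has the shape of the map from Stark systems to Kolyvagin systems (\cite{MR3}, \cite{Sa0}, \cite{KS}). Skew-symmetric relation matrices appear in \cite{MR2} and \cite{Ku2}, and the role of self-duality in Theorem \ref{Main2} (2) is known (see \cite{Sa}, \cite{KS}). What we add is the presentation by tame relations, and the direct computation of Kurihara's classes from it.

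\section{Selmer modules and $p$-adic $L$-functions}

Fix $K\in{\cal K}_{(p)}$ and $m\in{\cal N}_1^{(N)}(K)$, and put $r=\epsilon(m)$ and $k=R_K/p^N$.

\subsection{Modular symbols and the elements $\delta_d$}\label{s21}

Let $F\in{\cal K}_{(p)}$, let $\gf$ be the product of the primes other than $p$ which ramify in $F$, and let $\alpha$ be the unit root of $y^2-a_py+p$. The elements
$$\sum_{a\in(\Z/\gf p^n)^\times}\big(\alpha^{-n}[a/\gf p^n]^+-\alpha^{-n-1}[a/\gf p^{n-1}]^+\big)\sigma_a\ \in\Z_p[\Gal(\Q(\mu_{\gf p^n})/\Q)]$$
form a projective system. Its image $\vartheta_{F_\infty}\in\Z_p[[\Gal(F_\infty/\Q)]]$ is the $p$-adic $L$-function, and $\vartheta_F$ denotes the image in $R_F$. The Hecke relations and the functional equation (\cite{MT} \S1) give the following.\\
(a) For $F_0\subset F$, the element $\vartheta_{F_\infty}$ maps to $\vartheta_{F_{0,\infty}}\prod_v(a_v-\sigma_v-\sigma_v^{-1})$, where $v$ runs over the primes dividing $\gf$ which are unramified in $F_0$.\\
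(b) If $p$ is unramified in $F$, then $\vartheta_F=(1-\sigma_p/\alpha)(1-\sigma_p^{-1}/\alpha)\sum_{a\in(\Z/\gf)^\times}[a/\gf]^+\sigma_a$. The first two factors are units by (iv).\\
(c) The involution $\sigma\mapsto\sigma^{-1}$ multiplies $\vartheta_{F_\infty}$ by a group element times the root number of $E$.

For $d\mid m$, let $\Q(d)$ be the maximal $p$-extension of $\Q$ in $\Q(\mu_d)$. Put $K(d)=K\Q(d)$ and $\cG_d=\Gal(\Q(d)/\Q)=\prod_{\ell\mid d}\cG_\ell$. Fix a generator $\tau_\ell$ of $\cG_\ell$, let $N_\ell=\sum_{\sigma\in\cG_\ell}\sigma$, and put
$$x_\ell=\tau_\ell^{-1}-1,\qquad x_d=\prod_{\ell\mid d}x_\ell,\qquad k_d=k[\cG_d]/(x_\ell^2:\ell\mid d).$$
The $x_e$ with $e\mid d$ form a $k$-basis of $k_d$. Since $p$ is odd, $N_\ell\in(p^N,x_\ell^2)$.

The image of $\vartheta_{K(d)}$ in $k_d$ has the form
\begin{equation}\label{delta}
\vartheta_{K(d)}=\delta_d\,x_d\qquad(\delta_d\in k).
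\end{equation}
Indeed, $a_\ell\equiv2\pmod{p^N}$ and $\ell$ splits in $K$. So by (a) and induction, putting any one $x_\ell$ equal to $0$ gives $(2-\sigma_\ell-\sigma_\ell^{-1})\delta_{d/\ell}x_{d/\ell}=0$. As $x_\ell=1-\tau_\ell$ in $k_d$, this $\delta_d$ is the element defined in \cite{Ku}. For $K=\Q$ it is a unit multiple of $\tilde\delta_d$ by (b), because $\sigma_a=\prod_{\ell\mid d}(1-\log_{\F_\ell}(a)x_\ell)$ in $k_d$ for suitable primitive roots.

A prime $v\ne p$ which ramifies in $K$ is congruent to $1$ modulo $p$. By (a), the image of $\delta_m$ in $\F_p$ is therefore a multiple of $2-a_v\equiv\#E(\F_v)$. Since $\delta_m$ is a unit in our theorems, we may and do assume from now on that
\begin{equation}\label{star}
p\nmid\#E(\F_v)\quad\mbox{for every prime $v\ne p$ ramified in $K$.}
\end{equation}

\subsection{A square presentation}\label{s22}

Put $L=K(m)_\infty$ and $\Lambda=\Z_p[[\Gal(L/\Q)]]$, and let $\gm$ be the maximal ideal of $\Lambda$. The group $\Gal(L/\Q)$ is the product of $H=\Gal(L/\Q_\infty)$ and the inertia group at $p$, so $\Lambda=\Z_p[H][[\gt]]$. A bar denotes base change to
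$$\bar\Lambda=\F_p[[\Gal(\Q_\infty/\Q)]]=\F_p[[\gt]].$$
We write $(\ )^*$ for the Pontrjagin dual with the action $(\lambda f)(y)=f(\lambda y)$.

The letter $M$ always denotes a cofinitely generated discrete $\Lambda$-module. We let $G_\Q$ act on $T\otimes M$ by $\sigma(t\otimes y)=\sigma t\otimes\sigma^{-1}y$. For a number field $F\subset L$, Shapiro's lemma identifies the $R_F$-modules $H^1(F,E[p^j])$ and $H^1(\Q,T\otimes R_F/p^j)$. The class corresponding to $c\in H^1(F,E[p^j])$ restricts over $F$ to
\begin{equation}\label{Shapiro}
\sum_{\sigma\in\Gal(F/\Q)}\sigma c\otimes\sigma^{-1},
\end{equation}
and corestriction corresponds to the projection of group rings.

Let $\Sigma$ consist of $\infty$, the bad primes and the primes ramified in $L$. Let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $\Sigma$. Write $T^-$ for the unramified rank one quotient of $T$ at $p$, and $I_v$ for an inertia group at $v$. We define
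$$\cL(M)=H^1(\Q_p,T^-\otimes M)\oplus\bigoplus_{v\ {\rm bad}}H^1(I_v,T\otimes M)^{\Fr_v},$$
$$S(M)=\Ker\big(H^1(\Q_\Sigma/\Q,T\otimes M)\longrightarrow\cL(M)\big),\qquad X=\Sel(O_L[1/m],E[p^\infty])^*.$$

\begin{Lemma}\label{Rep}
{\rm(1)} $S(R_F/p^j)=\Sel(O_F[1/m],E[p^j])$ for every number field $F\subset L$.\\
{\rm(2)} $X$ is finitely generated over $\Lambda$, and $S(M)=\Hom_\Lambda(X,M)$ functorially in $M$.
\end{Lemma}

\noindent Proof. (1) Conditions (iv) and (\ref{star}) persist in the Galois $p$-extension $F$. So the Kummer image at a place $w$ has its standard description (see \cite{Gr1} \S\S2, 3). For $w\mid p$ it is the kernel of the surjection $H^1(F_w,E[p^j])\to H^1(F_w,T^-/p^j)$. For $w\nmid p$ it is the unramified subgroup. For $w$ above a prime as in (\ref{star}), the whole group $H^1(F_w,E[p^j])$ is zero. Now apply Shapiro's lemma.

(2) We first show that $\cL$ and $S$ are left exact. By (ii), (iv) and d\'evissage, $H^0(\Q,T\otimes M)$ and $H^0(\Q_p,T^-\otimes M)$ vanish, so the corresponding functors $H^1$ are left exact. For bad $v$ we have $H^1(I_v,T\otimes M)=H^1(I_v,T)\otimes M$. The torsion subgroup of $H^1(I_v,T)$ is the $p$-part of the geometric component group, on which $\Fr_v-1$ is bijective by (iv). Hence the direct summand $U_v$ of $H^1(I_v,T)$ on which $\Fr_v-1$ is topologically nilpotent is $\Z_p$-free. The term of $\cL(M)$ at $v$ is $(U_v\otimes M)^{\Fr_v}$, which is left exact.

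Thus $Y\mapsto S(Y^*)^*$ is a right exact functor of finitely generated $\Lambda$-modules. Its value at $\Lambda$ is $X$, by (1) and $\Lambda^*=\varinjlim R_F/p^j$. So it is $X\otimes_\Lambda Y$. In particular $X/\gm X=S(\F_p)^*$ is finite, so $X$ is finitely generated. Dualizing gives (2).

\vspace{3mm}

Put $h=\dim X/\gm X=\dim\Sel(\Z[1/m],E[p])$.

\begin{Proposition}\label{Square}
{\rm(1)} There is an exact sequence of finite groups
$$0\longrightarrow\Sel(E/\Q_\infty,E[p])\longrightarrow S(\bar\Lambda^*)\longrightarrow\bigoplus_{\ell\mid m}H^1(I_\ell,T\otimes\bar\Lambda^*)^{\Fr_\ell}\longrightarrow0.$$
{\rm(2)} $X$ has a presentation with $h$ generators and $h$ relations. Its determinant $\Delta$ lies in $\gm^h$, and $\ord_\gt\bar\Delta=\dim_{\F_p}\bar X<\infty$.
\end{Proposition}

\noindent Proof. Over the $n$-th layer $\Q_n$ of $\Q_\infty$ we have the Cassels--Poitou--Tate sequence (\cite{CoS} Chapter 1), in which $w$ runs over the places above $\Sigma$:
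\begin{align*}
H^1(\Q_\Sigma/\Q_n,E[p])&\longrightarrow\bigoplus_wH^1(\Q_{n,w},E)[p]\longrightarrow\Sel(E/\Q_n,E[p])^\vee\\
&\longrightarrow H^2(\Q_\Sigma/\Q_n,E[p])\longrightarrow\bigoplus_wH^2(\Q_{n,w},E[p]).
\end{align*}
The groups $\Sel(E/\Q_n,E[p])$ inject into $\Sel(E/\Q_\infty,E[p])$, which is finite by (iii). So they stabilize, and the corestrictions between them are eventually zero. Hence the third term vanishes in the direct limit. So does the fifth, because every prime is finitely decomposed in $\Q_\infty$. Thus $H^2(\Q_\Sigma/\Q,T\otimes\bar\Lambda^*)=0$, and
$$H^1(\Q_\Sigma/\Q,T\otimes\bar\Lambda^*)\longrightarrow\cL(\bar\Lambda^*)\oplus\bigoplus_{\ell\mid m}H^1(I_\ell,T\otimes\bar\Lambda^*)^{\Fr_\ell}$$
is onto. The terms at $\ell\mid m$ are finite, again by finite decomposition. This proves (1), and shows that $\bar X$ is finite.

It also follows that $S(\Lambda^*)\to S(\Lambda^*/\bar\Lambda^*)$ is onto. Indeed, a class in the target lifts to $H^1(\Q_\Sigma/\Q,T\otimes\Lambda^*)$. The image of the lift in $\cL(\Lambda^*)$ comes from $\cL(\bar\Lambda^*)$, and can be removed by subtracting a global class. Dually, $\Tor_1^\Lambda(X,\bar\Lambda)=0$.

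Let $Y\subset\gm\Lambda^h$ be the kernel of a surjection $\Lambda^h\to X$. Then $\bar Y$ is a submodule of finite index in $\F_p[[\gt]]^h$, so it is free of rank $h$. By Nakayama's lemma $Y$ has $h$ generators, and (2) follows.

\subsection{Kato's divisibility}\label{s23}

A character $\psi$ of $H$ gives a homomorphism $\psi:\Lambda\to\Lambda_\psi=\Z_p[\psi(H)][[\gt]]$.

\begin{Theorem}\label{Kato}{\rm(Kato \cite{Ka} Theorem 17.4 (1), (2))}
The $\Lambda_\psi$-module $\Sel(E/L,E[p^\infty])^*\otimes_\Lambda\Lambda_\psi$ is torsion, and its characteristic ideal contains $p^a\psi(\vartheta_L)$ for some $a\ge0$.
\end{Theorem}

Kato's statement concerns the twist of $f_E$ by the Dirichlet character attached to $\psi$. Its Selmer module agrees with the one above after inverting $p$, and by (a) its $p$-adic $L$-function then divides $\psi(\vartheta_L)$. By (c), it does not matter whether we use $(\ )^*$ or $(\ )^\vee$.

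\begin{Proposition}\label{Div}
There is $u_0\in\Lambda$ such that $\vartheta_L\equiv u_0\Delta$ modulo $(N_\ell:\ell\mid m)$.
\end{Proposition}

\noindent Proof. Since $\cG_m$ is a direct factor of $H$, the local ring $O=\Z_p[H]/(N_\ell:\ell\mid m)$ is $\Z_p$-free. Its elements are therefore separated by the characters $\psi$ which are nontrivial on every $\cG_\ell$. As $\bar\Delta\ne0$, Weierstrass division in $O[[\gt]]$ gives $\vartheta_L=u_0\Delta+Q$, with $Q$ a polynomial of degree less than $\ord_\gt\bar\Delta$. We must show that $\psi(Q)=0$ for each such $\psi$.

The kernel of $X\to\Sel(E/L,E[p^\infty])^*$ is a quotient of $\bigoplus_{\ell\mid m}Y_\ell$, where $Y_\ell$ is dual to
$$\bigoplus_{w\mid\ell}H^1(L_w,E)[p^\infty]\subset\bigoplus_{w\mid\ell}\Hom(I_w,E[p^\infty]).$$
The module $Y_\ell$ is finitely generated over $\Z_p$, and the inertia group $\cG_\ell$ acts trivially on it. So $Y_\ell\otimes_\Lambda\Lambda_\psi$ is finite. The characteristic ideal in Theorem \ref{Kato} is therefore that of $X\otimes_\Lambda\Lambda_\psi$, namely $(\psi(\Delta))$. Hence $\psi(\Delta)$ divides $p^a\psi(Q)$, and $\psi(Q)=0$ by the uniqueness of Weierstrass division.

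\section{Tame relations and Kolyvagin systems of Gauss sum type}

In this section and the next, $M$ is killed by $p^N$.

\subsection{The maps $\partial_\ell$ and $\phi_\ell$}\label{s31}

Since $-1$ is a commutator in ${\rm GL}_2(\Z_p)$, by (ii) we can fix $\iota\in G_L$ acting as $-1$ on $T$. Every class in $H^1(\Q,T\otimes M)$ contains exactly one cocycle $c$ with $c(\iota)=0$. We always use this cocycle.

Let $\ell\mid m$, and fix a decomposition group at $\ell$. Choose in it a lift $\tau\in I_\ell$ of $\tau_\ell$ and an arithmetic Frobenius $\Fr$ which is trivial on $\Q(\ell)$. Let $\sigma_\ell$ be the image of $\Fr$ in $\Gal(L/\Q)$. A generator $t_\ell$ of $E(\F_\ell)[p^N]$ extends to a basis $t_\ell,t'_\ell$ of $E[p^N]$ with $\Fr t'_\ell=t'_\ell+t_\ell$. Write
$$c(\tau)=t_\ell\otimes y_1+t'_\ell\otimes y_2,\qquad c(\Fr)=t_\ell\otimes z_1+t'_\ell\otimes z_2,$$
and define $\partial_\ell,\phi_\ell:H^1(\Q,T\otimes M)\to M$ by
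$$\partial_\ell(c)=-y_1,\qquad\phi_\ell(c)=(1-\sigma_\ell)z_1-z_2.$$
These maps are functorial in $M$. By Lemma \ref{Rep} and Yoneda's lemma, on $S(M)$ they are given by evaluation at two elements of $X/p^N$, which we also call $\partial_\ell$ and $\phi_\ell$. We collect the maps into column vectors $\partial=(\partial_\ell)_{\ell\mid m}$ and $\Phi=(\phi_\ell)_{\ell\mid m}$, and write $e_\ell$ for the standard basis vectors.

For $M=k$, the element $t_\ell\otimes\partial_\ell(c)=-c(\tau)$ is the residue of $c$, and $t_\ell\otimes\phi_\ell(c)=(\Fr^{-1}-1)c(\Fr)$. So we recover the maps of \cite{Ku} \S3.3. The sign of the residue map is not specified there, and we have taken the one which gives the signs in \cite{Ku} Proposition 3.4.2. For $K=\Q$ the choice does not affect Kurihara's theorem (see Remark \ref{Rem} (1)).

Put $\rho_\ell=\sum_{i=0}^{\ell-1}\tau_\ell^{-i}$ and $P_\ell=-\sigma_\ell(\sigma_\ell^{-1}-\rho_\ell)^2\in\gm^2$. Then
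\begin{equation}\label{Euler}
P_\ell\equiv a_\ell-\sigma_\ell-\sigma_\ell^{-1}\equiv-\sigma_\ell^{-1}(\sigma_\ell-1)^2\pmod{p^N,\ x_\ell^2}.
\end{equation}
In particular $\bar P_\ell\neq0$.

\begin{Lemma}\label{Tame}
{\rm(1)} $P_\ell\,\partial_\ell=x_\ell\,\phi_\ell$.\\
{\rm(2)} A class $c$ is unramified at $\ell$ if and only if $\partial_\ell(c)\in x_\ell M$.\\
{\rm(3)} If $x_\ell M=0$, then $\partial_\ell$ identifies $H^1(I_\ell,T\otimes M)^{\Fr}$ with $M[P_\ell]$.
\end{Lemma}

\noindent Proof. On inertia, $c$ factors through the maximal pro-$p$ quotient, which is generated by $\tau$. Evaluating $c$ on $\Fr\tau=\tau^\ell\Fr$ gives $(\Fr-\rho_\ell)c(\tau)=x_\ell c(\Fr)$, that is,
$$(\sigma_\ell^{-1}-\rho_\ell)y_1+\sigma_\ell^{-1}y_2=x_\ell z_1,\qquad(\sigma_\ell^{-1}-\rho_\ell)y_2=x_\ell z_2.$$
Eliminating $y_2$ and using $\rho_\ell x_\ell=x_\ell$, we get (1). Evaluation at $\tau$ identifies $H^1(I_\ell,T\otimes M)$ with $T\otimes(M/x_\ell M)$. By the first equation, $y_1\in x_\ell M$ implies $y_2\in x_\ell M$, which gives (2). If $x_\ell M=0$, the $\Fr$-invariant classes are the solutions $(y_1,y_2)$ of the two equations with right hand sides zero. This gives (3).

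\subsection{Review of Kurihara's classes}\label{s32}

This subsection only recalls a definition, which is needed for Theorem \ref{Main1} (4). Let $d\ell\mid m$ and $F=K(d)$. The construction in \cite{Ku} \S\S3.2--3.4 starts from the following choices.\\
(C1) A finite layer $F'$ of $F_\infty/F$ such that $\Cor:\Sel(E/F',E[p^N])\to\Sel(E/F,E[p^N])$ is zero.\\
(C2) A prime $q\notin\Sigma$ which splits completely in $F'(E[p^N])$, and a point $t_q\in E[p^N]$ of order $p^N$.

For an $R_{F'}/p^N$-module $M$, define $S'(M)\supset S(M)$ by allowing ramification at $q$, with residue of the form $t_q\otimes\partial_q(c)$ for some $\partial_q(c)\in M$. Thus $S(M)$ is the kernel of $\partial_q:S'(M)\to M$. One then chooses two classes.\\
(C3) $g\in S'(R_{F'}/p^N)$, unramified at the primes dividing $m$, with $\partial_q(g)=\vartheta_{F'}$.\\
(C4) $b\in S'(k)$ with $\partial_q(b)=1$, $\partial(b)=-e_\ell$, and $\phi_v(b)=0$ for all $v\mid d$.

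Let $D_d=\prod_{v\mid d}\sum_{i=0}^{\#\cG_v-1}i\tau_v^i$ be Kolyvagin's derivative operator. Kurihara's class $\kappa^{\rm Ku}_{d,\ell}\in H^1(K,E[p^N])$ is defined by
\begin{equation}\label{KuDef}
\Res_{F/K}(\kappa^{\rm Ku}_{d,\ell}+\delta_d\,b)=D_d\Cor_{F'/F}(g).
\end{equation}
Here $\Res_{F/K}$ is injective because $E(F)[p]=0$. In \cite{Ku}, $F'$ is called $K(d)_{[1]}$ and $q$ is called $\ell'$, and further conditions are imposed on $d\ell$, $q$ and $b$. We shall use only (C1)--(C4).

\section{The relations of the Selmer module}

Throughout this section $\delta_m$ is a unit. Let ${\bf P}$ and ${\bf x}$ be the diagonal matrices with entries $P_\ell$ and $x_\ell$ for $\ell\mid m$. For $d\mid m$ put
$$\Lambda_d=\Lambda/(p^N,\ x_v:v\mid m/d)=(\Z/p^N)[[\Gal(K(d)_\infty/\Q)]],\qquad\Omega_d=\Lambda_d/(x_v^2:v\mid d).$$
Both are power series rings in $\gt$ over finite local rings. By Weierstrass preparation, an element of either ring with nonzero image in $\bar\Lambda$ is a non-zero-divisor and generates an ideal of finite index. We use this whenever we cancel a factor.

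\subsection{The presentation and the injectivity theorem}

\begin{Theorem}\label{Pres}
The element $u_0$ is a unit. There are an $r\times r$ matrix $B$ over $\Lambda/p^N$ and a unit $u\in\Lambda/p^N$ such that, with $\cD={\bf P}B-{\bf x}$, the following hold.\\
{\rm(1)} For every $M$ killed by $p^N$, the map $\Phi$ is an isomorphism from $S(M)$ onto $\{z\in M^r\mid\cD z=0\}$, and $\partial=B\Phi$ on $S(M)$.\\
{\rm(2)} $\vartheta_L=u\det\cD$ in $\Omega_m$, and $\det\bar\cD\ne0$.
\end{Theorem}

\noindent Proof. By Lemma \ref{Tame} (3), the dual of Proposition \ref{Square} (1) is an exact sequence
\begin{equation}\label{Xbar}
0\longrightarrow\bigoplus_{\ell\mid m}\bar\Lambda/\bar P_\ell\longrightarrow\bar X\longrightarrow\Sel(E/\Q_\infty,E[p])^*\longrightarrow0
\end{equation}
in which $e_\ell\mapsto\partial_\ell$. So the $r$ elements $(\bar P_\ell/\gt)\partial_\ell$ of $\bar X[\gt]$ are linearly independent over $\F_p$. As $\bar X$ is finite, $h=\dim\bar X[\gt]\ge r$.

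On the other hand, consider the quotient $\F_p[\cG_m]/(x_\ell^2:\ell\mid m)$ of $\Lambda$. In it $\gm^{r+1}$ vanishes, while $u_0\Delta=\delta_mx_m\neq0$ by Proposition \ref{Div} and (\ref{delta}). Since $\Delta\in\gm^h$, we get $h=r$.

Let $\cD_0$ be the $r\times r$ matrix whose rows are the relations in Proposition \ref{Square} (2). Express the elements $\phi_\ell$ and $\partial_\ell$ of $X/p^N$ in terms of the $r$ generators, as the rows of matrices $A$ and $B$. By Lemma \ref{Tame} (1), the rows of $\cD={\bf P}B-{\bf x}A$ are relations. So $\cD=U\cD_0$ for a square matrix $U$ over $\Lambda/p^N$.

We claim that $U$ is invertible. If not, some nonzero row $y\in\F_p^r$ satisfies $y\bar U\equiv0\pmod\gt$. Then $y\bar{\bf P}\bar B/\gt=(y\bar U/\gt)\bar\cD_0$ is a relation in $\bar X$. It reads $\sum y_\ell(\bar P_\ell/\gt)\partial_\ell=0$, which contradicts the independence above.

Hence $\cD$ presents $X/p^N$, and (2) holds with $u=u_0/\det U$. Project (2) to $\F_p[\cG_m]/(x_\ell^2:\ell\mid m)$. Since $P_\ell\in\gm^2$, we find
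$$\delta_m\equiv u\det(-A)\pmod\gm.$$
So $u$, $u_0$ and $A$ are invertible. We may therefore take the $\phi_\ell$ as the generators, so that $A=1$. Now (1) follows from Lemma \ref{Rep} (2).

\vspace{3mm}

\noindent Proof of Theorem \ref{Main1} (1). All $x_\ell$ and $P_\ell$ vanish in $k$, so Theorem \ref{Pres} gives an isomorphism
\begin{equation}\label{Phi}
\Phi:\Sel(O_K[1/m],E[p^N])=S(k)\stackrel{\simeq}{\longrightarrow}k^r.
\end{equation}
This map factors through localization at the places above $m$. Hence $s_m$ is injective.

\subsection{Minors and relation matrices}

Let $d\mid m$. Let ${\bf P}_d$ be obtained from ${\bf P}$ by replacing $P_v$ by $1$ for $v\nmid d$, and put $\cD_d={\bf P}_dB-{\bf x}$ over $\Omega_d$. For $v\nmid d$ we have $x_v=0$ in $\Omega_d$, so row $v$ of $\cD$ is $P_v$ times row $v$ of $\cD_d$. By (a) and (\ref{Euler}), the same factors $P_v$ occur in the image of $\vartheta_L$. Cancelling them in Theorem \ref{Pres} (2), we obtain
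\begin{equation}\label{thetad}
\vartheta_{K(d)_\infty}=u\det\cD_d\quad\mbox{in }\Omega_d.
\end{equation}

Let $B_v$ be row $v$ of $B$, and let $\cC_d$ be the matrix over $k$ whose row $v$ is $-{}^te_v$ for $v\mid d$ and $B_v$ for $v\nmid d$. We pass from $\Omega_d$ to $k_d$, in which $I=(x_v:v\mid d)$ satisfies $I^{\epsilon(d)+1}=0$. For $v\mid d$ we have $P_v\in I^2$ by (\ref{Euler}), so row $v$ of $\cD_d$ is congruent to $-x_v\,{}^te_v$ modulo $I^2$. Therefore, in $k_d$,
\begin{equation}\label{expand}
\det\cD_d=x_d\det\cC_d,\qquad\adj(\cD_d)\,{\bf P}_d=x_d\adj(\cC_d)\,{\bf P}_d,
\end{equation}
where $\adj$ is the adjugate. To see the second formula, recall that column $v$ of the adjugate is formed from the rows other than $v$. For $v\nmid d$ it is expanded in the same way as the determinant. For $v\mid d$ it lies in $I^{\epsilon(d)-1}$, so column $v$ of both sides is zero.

By (\ref{delta}), (\ref{thetad}) and (\ref{expand}), we have $\delta_d=u\det\cC_d$ in $k$. Taking $d=m$ gives $u=(-1)^r\delta_m$ in $k$. Thus
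\begin{equation}\label{minor}
\delta_d=u\det\cC_d=\delta_m\det\big(-B_{v\ell}\big)_{v,\ell\mid m/d}.
\end{equation}
For $d\ell\mid m$, we use (\ref{Phi}) to define $\kappa_{d,\ell}\in S(k)$ by
\begin{equation}\label{kappa}
\Phi(\kappa_{d,\ell})=u\adj(\cC_d)\,e_\ell.
\end{equation}

\noindent Proof of Theorem \ref{Main1} (2), (3). By (\ref{kappa}), $\phi_v(\kappa_{d,\ell})$ is $u$ times the determinant of $\cC_d$ with row $\ell$ replaced by ${}^te_v$. The same holds for $\partial_v(\kappa_{d,\ell})$ with $B_v$ in place of ${}^te_v$. Since the determinant is alternating in the rows, we get, for $v\mid d$,
$$\phi_\ell(\kappa_{d,\ell})=-\delta_{d\ell},\quad\phi_v(\kappa_{d,\ell})=0,\quad\partial_\ell(\kappa_{d,\ell})=\delta_d,\quad\partial_v(\kappa_{d,\ell})=\phi_v(\kappa_{d/v,\ell}).$$
These are the four relations of a Kolyvagin system of Gauss sum type. The first two give $\Phi(\kappa_{m/\ell,\ell})=-\delta_me_\ell$, which with (\ref{Phi}) proves (2). The last two say that $\cA$ is the matrix of $\partial$ in the basis $\{\kappa_{m/\ell,\ell}\}$. By global duality (\cite{MR} Theorem 2.3.4), the sequence
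$$S(k)\stackrel{\partial}{\longrightarrow}k^r\longrightarrow\Sel(E/K,E[p^N])^\vee$$
is exact, where the second map is dual to $s_m$. That map is onto by (1), and (3) follows.

\subsection{Kurihara's classes by Cramer's rule}

We prove Theorem \ref{Main1} (4). Take any choices (C1)--(C4). The plan is to show that $\Phi(g)$ solves a linear system with matrix $\cD$ at the level of $F'$, to make this system exact over $F_\infty$, and to solve it there.

Let $\gamma$ be a topological generator of $\Gal(F_\infty/F)$, and write $\omega=\gamma^{[F':F]}-1=(\gamma-1)\nu$. Put $R'=R_{F'}/p^N=\Lambda_d/\omega$ and $\vartheta=\vartheta_{F_\infty}$. Let $J=\bigoplus_{v\mid m}(P_v,x_v)\subset\Lambda_d^r$. It contains $\cD\Lambda_d^r$, with finite index since $\det\bar\cD\neq0$.

\begin{Lemma}\label{Lift}
{\rm(1)} Let $c\in S'(R')$, and let $y,z\in\Lambda_d^r$ be lifts of $\partial(c)$ and $\Phi(c)$. Then $c$ is unramified at all primes dividing $m$ if and only if ${\bf P}y-{\bf x}z\in\omega J$.\\
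{\rm(2)} $\nu J\subset\cD\Lambda_d^r$.
\end{Lemma}

\noindent Proof. (1) By Lemma \ref{Tame} (1), ${\bf P}y-{\bf x}z=\omega j$ for a unique $j\in\Lambda_d^r$. In $\Lambda_d/x_v$ we have $P_vy_v=\omega j_v$, and $P_v$ and $\omega$ are non-zero-divisors there. So $j_v\in(P_v,x_v)$ if and only if $y_v\in(\omega,x_v)$. Now use Lemma \ref{Tame} (2).

(2) Suppose that the finite module $\nu(J/\cD\Lambda_d^r)$ is nonzero. Then it has a nonzero element $\nu j$ killed by $\gamma-1$, so $\omega j=\cD z={\bf P}Bz-{\bf x}z$ for some $z$. By Theorem \ref{Pres} and (1), $z$ modulo $\omega$ is $\Phi(c)$ for some $c\in\Sel(E/F',E[p^N])$. By (C1), $z$ is divisible by $\gamma-1$. Cancelling $\gamma-1$ gives $\nu j\in\cD\Lambda_d^r$, a contradiction.

\vspace{3mm}

\noindent Proof of Theorem \ref{Main1} (4). On $S'(R')$, the map $\partial-B\Phi$ vanishes on $\Ker\partial_q$. As $R'$ is self-injective, there is $\beta\in\Lambda_d^r$ such that
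$$\partial(c)=B\Phi(c)+\partial_q(c)\beta\qquad(c\in S'(R')).$$
The same identity holds on $S'(k)$, because $k$ embeds in $R'$ as a $\Lambda$-module. Applied to $b$, it gives $\beta=-e_\ell-B\Phi(b)$ in $k^r$. Over $k$ the diagonal entries of ${\bf P}_d$ are $0$ for $v\mid d$ and $1$ otherwise. Since $\phi_v(b)=0$ for $v\mid d$, we get
\begin{equation}\label{beta}
-{\bf P}_d\beta=e_\ell+\cC_d\Phi(b)\quad\mbox{in }k^r.
\end{equation}

Next let $z\in\Lambda_d^r$ lift $\Phi(g)$, so that $Bz+\vartheta\beta$ lifts $\partial(g)$. By (C3) and Lemma \ref{Lift},
$$\cD z+\vartheta{\bf P}\beta\in\omega J\subset(\gamma-1)\cD\Lambda_d^r.$$
After changing $z$ by a multiple of $\gamma-1$, which does not change its image in $k_d^r$, we have $\cD z=-\vartheta{\bf P}\beta$. Pass to $\Omega_d$ and cancel $P_v$ in the rows $v\nmid d$. By (\ref{thetad}) the system becomes $\cD_dz=-u\det(\cD_d){\bf P}_d\beta$. The element $\det\cD_d$ divides $\det\cD$, so it is a non-zero-divisor, and Cramer's rule gives
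$$z=-u\adj(\cD_d){\bf P}_d\beta.$$
By (\ref{expand})--(\ref{beta}), the image of $z$ in $k_d^r$ is
$$x_d\,u\adj(\cC_d)\big(e_\ell+\cC_d\Phi(b)\big)=x_d\,\Phi(\kappa_{d,\ell}+\delta_db).$$

Now compare two classes in $S'(k_d)$: the image of $g$, and the image of $\kappa_{d,\ell}+\delta_db$ under $x_d:k\to k_d$. They have the same $\partial_q$ by (\ref{delta}), so their difference lies in $S(k_d)$. We have just shown that $\Phi$ kills this difference. Hence the two classes are equal by Theorem \ref{Pres} (1).

Restrict this equality to $F$, and take the coefficient of $x_d$ with respect to the $\Z/p^N$-basis $\{\sigma x_e\mid\sigma\in\Gal(K/\Q),\ e\mid d\}$ of $k_d$. By (\ref{Shapiro}) and $\tau_v^{-i}=1+ix_v$, the result is
$$D_d\Cor_{F'/F}(g)=\Res_{F/K}(\kappa_{d,\ell}+\delta_db).$$
Comparing with (\ref{KuDef}), we obtain $\kappa^{\rm Ku}_{d,\ell}=\kappa_{d,\ell}$. Theorem \ref{Main1} is proved.

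\section{$\delta$-minimal integers and a numerical example}

\subsection{Proof of Theorem \ref{Main2}}\label{s51}

We take $K=\Q$ and keep the assumption that $\delta_m$ is a unit. For the moment $N$ is arbitrary.

\begin{Lemma}\label{Skew}
There are units $\lambda_\ell\in\Z/p^N$ such that $\lambda_vB_{v\ell}+\lambda_\ell B_{\ell v}=0$ in $\Z/p^N$ for all primes $v,\ell$ dividing $m$. In particular $B_{\ell\ell}=0$.
\end{Lemma}

\noindent Proof. The maps $\partial_\ell$ and $\phi_\ell$ are coordinates on $H^1(\Q_\ell,E[p^N])\simeq(\Z/p^N)^2$. The local Tate pairing is perfect, and it is symmetric because the Weil pairing is alternating. The unramified subgroup $\Ker\partial_\ell$ is isotropic. So is $\Ker\phi_\ell$, whose classes are represented by cocycles with values in $\langle t_\ell\rangle$. Hence the pairing is
$$\lambda_\ell\big(\partial_\ell(c)\phi_\ell(c')+\phi_\ell(c)\partial_\ell(c')\big)$$
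for a unit $\lambda_\ell$. For $c,c'\in S(k)$, the sum of these over $\ell\mid m$ is zero by global reciprocity. Take $c=\Phi^{-1}(e_v)$ and $c'=\Phi^{-1}(e_\ell)$.

\vspace{3mm}

We now take $N=1$ and prove the three assertions of Theorem \ref{Main2}.

\vspace{2mm}

\noindent(1) Since $u_0$ is a unit, $\ord_\gt\bar\vartheta_L=\dim\bar X$. By (a), $\bar\vartheta_L=\bar\vartheta_{\Q_\infty}\prod_{\ell\mid m}\bar P_\ell$. So (\ref{Xbar}) gives
$$\ord_\gt\bar\vartheta_{\Q_\infty}=\dim\Sel(E/\Q_\infty,E[p]).$$
Now apply Propositions \ref{Square} and \ref{Div} with $1$ in place of $m$. They show that $\vartheta_{\Q_\infty}$ is a multiple of a generator of the characteristic ideal, and that the image of this generator in $\bar\Lambda$ has the same order as $\bar\vartheta_{\Q_\infty}$. So the quotient is a unit.

\vspace{2mm}

\noindent(2) For $v\ne\ell$, formula (\ref{minor}) and Lemma \ref{Skew} give
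$$\delta_{m/v\ell}=\delta_m\lambda_v\lambda_\ell^{-1}B_{v\ell}^2.$$
If $m$ is $\delta$-minimal, it follows that $B=0$ over $\F_p$. Then $\partial$ vanishes on $S(\F_p)$, so $\Sel(E/\Q,E[p])=S(\F_p)$ has dimension $r$. The injection $s_m$ is therefore bijective.

\vspace{2mm}

\noindent(3) By (2), the $p$-torsion subgroup $\Sel(E/\Q,E[p])$ of $\Sel(E/\Q,E[p^\infty])$ has dimension one. By Cassels \cite{Ca}, the quotient of $\Sel(E/\Q,E[p^\infty])$ by its divisible part has a non-degenerate alternating pairing. Being cyclic, this quotient is zero. Hence $\Sel(E/\Q,E[p^\infty])\simeq\Q_p/\Z_p$. The last assertion is Proposition \ref{Square} (2) with $1$ in place of $m$, for then $h=1$.

\begin{Remark}\label{Rem}
\begin{rm}
(1) For $K=\Q$ the diagonal of $\cA$ is zero, by (\ref{minor}) and Lemma \ref{Skew}. Reversing the sign of the residue maps changes $\kappa^{\rm Ku}_{d,\ell}$ into $-\kappa^{\rm Ku}_{d,\ell}$, and so only changes $\cA$ into $-\cA$.

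(2) The first assertion of \cite{Ku} Theorem 1.2.5 (2) is printed for any good prime $\ell\equiv1\pmod p$, although $\delta$-minimality is defined there only on ${\cal N}_1^{(1)}(\Q)$. The wider statement also holds, since \S\S\ref{s22}, \ref{s23} apply unchanged to $K=\Q$ and $m=\ell$. If $\tilde\delta_1=0$ and $\tilde\delta_\ell\neq0$, the image of $\vartheta_L$ in $\F_p[\cG_\ell]/(x_\ell^2)$ is a nonzero multiple of $x_\ell$. So $h\le1$ by Proposition \ref{Div}, and the root number is $-1$ by (c). The corank of $\Sel(E/\Q,E[p^\infty])$ is then odd by the parity theorem \cite{Ne}, and this group is $\Q_p/\Z_p$.
\end{rm}
\end{Remark}

\subsection{A numerical example}

Let $E$ be the quadratic twist of $X_0(11)$ by $265$, and take $p=3$ and $m=7\cdot31$. According to \cite{Ku} \S5.3 (4), conditions (i)--(iv) hold, $m\in{\cal N}_1^{(1)}(\Q)$, $L(E,1)=0$ and $\tilde\delta_m=-15290\not\equiv0\pmod3$. Neither of $7$ and $31$ is a cube modulo the other, so $m$ is not admissible, and in \cite{Ku} the bijectivity of $s_m$ is checked by exhibiting rational points. Here $\tilde\delta_7=\tilde\delta_{31}=0$ in $\F_3$ by Remark \ref{Rem} (1). So $m$ is $\delta$-minimal, and Theorem \ref{Main2} gives both the bijectivity of $s_m$ and the main conjecture.

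\end{document}
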